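\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Tm}{\overline{T}}

\begin{document}
\title{\textbf{\large Energy spectra compatible with the dispersion of Lagrangian drifters}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite-scale Lyapunov exponent (FSLE) $\lambda(\delta)$ of drifter pairs is commonly converted into an energy spectrum by dimensional analysis. We determine what it implies for a planar, homogeneous, incompressible flow, without any closure or scaling assumption. Every FSLE curve defines a limiting spectrum, essentially $\lambda(1/k)/(\Theta k^3)$, where $\Theta$ is the duration of the experiment. The time-averaged structure function of the flow is at least a fixed multiple of that of the limiting spectrum. Conversely, every spectrum above a fixed multiple of the limiting one occurs in a flow with exactly the given FSLE. For stationary flows and non-increasing curves the same holds, up to logarithmic factors, with the dimensional spectrum $\lambda(1/k)^2/k^3$. For a Richardson range the limit is thus $k^{-5/3}$ if the flow is stationary, and $k^{-7/3}$ in general. Finally, any FSLE curve can be combined with any spectral shape of sufficient amplitude. In particular, the two plateaus observed in the southwestern Atlantic do not by themselves imply submesoscale energy.
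\end{abstract}

\section{Introduction}

Pairs of drifters sample the ocean at scales that other observing systems resolve poorly, and their rate of separation is a standard source of information on the kinetic energy spectrum $E(k)$. A common tool is the FSLE (Aurell et al. 1996; Artale et al. 1997), interpreted through the dimensional rule
\begin{equation}
E(k)\sim \lambda(1/k)^2\,k^{-3}.
\label{eq:rule}
\end{equation}
Berti et al. (2011) applied this reasoning to the MONDO drifters in the Brazil Current. They found a plateau $\lambda\simeq0.6$ day$^{-1}$ near 1 km, a second plateau $\lambda\simeq0.15$ day$^{-1}$ near the Rossby radius, and a $\delta^{-2/3}$ range between 100 and 500 km. They read this curve, together with the finite-scale relative velocity (FSRV), as a quasigeostrophic double cascade modified by submesoscale features. They ascribed the remaining discrepancies to non-stationary, non-homogeneous and ageostrophic effects.

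The rule (\ref{eq:rule}) has since been examined mostly through simulations (e.g., Foussard et al. 2017; Jimenez et al. 2026). Beron-Vera and LaCasce (2016) and Maalouly et al. (2025) found that inertial oscillations and internal waves can change the spectrum while hardly affecting dispersion. Meunier and LaCasce (2021) related the FSLE to conditional averages of the instantaneous growth rate. On the rigorous side, Richardson's law has been proved in particular flows with power-law scaling: by Hess-Childs and Rowan (2025) for diffusing tracers released at a distinguished time, and by Fefferman and Mayboroda (2026) for a random field of renewing eddies. The upper bound on separation in the latter work uses pointwise H\"older continuity, which a spectrum does not provide.

Our purpose is to solve the inverse problem that underlies (\ref{eq:rule}): given an arbitrary FSLE curve, which spectra are possible? To our knowledge no necessary and sufficient condition has been available. We give one at the level of the structure function, up to a constant for general flows and up to logarithms for stationary ones. The work is theoretical and uses no new data.

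Section \ref{sec:ind} defines the indicators and section \ref{sec:res} states the results. Section \ref{sec:nec} proves the bounds that hold in every flow, and section \ref{sec:syn} builds flows that attain them. Section \ref{sec:disc} returns to the MONDO experiment.

\section{Lagrangian dispersion indicators}
\label{sec:ind}

\subsection{Eulerian statistics}

A \emph{flow} is a random velocity field $\bu(\bx,t)$ on the plane, with finite mean energy and a law invariant under spatial translations. Its realizations are smooth in $\bx$ and piecewise continuous in $t$, and their trajectories exist for all times. No equation of motion is assumed. A deterministic, non-uniform flow in a periodic box is included if the release point is chosen uniformly at random.

A \emph{spectrum} is a finite non-negative measure on $k>0$, and $E\ge F$ means that $E-F$ is non-negative. The structure function of a spectrum $E$ is
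\[
S[E](\delta)=4\int\big(1-J_0(k\delta)\big)\,E(dk).
\]
If $E$ is the energy spectrum of the flow at time $t$, this equals
\[
S(\delta,t)=\mathrm{avg}_{\be}\,\langle|\bu(\bx+\delta\be,t)-\bu(\bx,t)|^2\rangle ,
\]
where $\mathrm{avg}_{\be}$ is the mean over unit vectors. We write $\overline E$ for the spectrum averaged over the duration $0\le t\le\Theta$ of the experiment.

\subsection{Scale-dependent indicators}

Two drifters are released at $t=0$ at fixed points a distance $\delta_0$ apart. Their separation is $\bR(t)$, with $R=|\bR|$, and their relative velocity is $\Delta\mathbf v(t)$. Fix $1<\rho\le2$ and set $\delta_j=\rho^j\delta_0$. Let $T_j$ be the first time at which $R=\delta_j$, and let $\Tm_j=\langle T_j\rangle$. The mean exit times and the FSLE are
\[
\tau_j=\Tm_{j+1}-\Tm_j,\qquad \lambda_j=\lambda(\delta_j)=\frac{\ln\rho}{\tau_j},\qquad 0\le j<N .
\]
An \emph{FSLE curve} is any list of $N$ positive numbers $\lambda_j$. The FSRV at $\delta_j$ is $\langle|\Delta\mathbf v(T_j)|^2\rangle$. Throughout, $c$ and $C$ are positive constants that depend only on $\rho$ and may change from line to line.

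\section{Compatible spectra}
\label{sec:res}

Let $U_j$ be the probability measure that is uniform in $\ln k$ on the band $[1/\delta_{j+1},1/\delta_j]$. To an FSLE curve we attach two spectra:
\begin{equation}
E_\Theta=\frac1\Theta\sum_{j<N}\mu_j\delta_j^2\,U_j,\qquad
E_{\rm dim}=\sum_{j<N}\lambda_j^2\delta_j^2\,U_j,\qquad
\mu_j=\max_{i<N}\lambda_i\,8^{-|i-j|}.
\label{eq:spectra}
\end{equation}
We have $\mu_j=\lambda_j$ unless neighbouring values of the FSLE differ somewhere by more than a factor 8. So $E_\Theta$ is essentially $\lambda(1/k)/(\Theta k^3)$, while $E_{\rm dim}$ is the rule (\ref{eq:rule}). Our main result is the following.

\begin{theorem}
\label{th:main}
(a) Take any FSLE curve and any $\Theta\ge2\Tm_N$. Every incompressible flow with this FSLE satisfies
\[
S[\overline E](\delta)\ge c\,S[E_\Theta](\delta)\qquad\text{for all }\delta>0 .
\]
Conversely, every spectrum $E\ge C E_\Theta$ is the time-averaged spectrum of an isotropic incompressible flow with exactly this FSLE.

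(b) Take any non-increasing FSLE curve and set $\Lambda=N+2+\ln(\lambda_0/\lambda_{N-1})$. Every stationary incompressible flow with this FSLE satisfies
\[
S[E](\delta)\ge c\,N^{-2}S[E_{\rm dim}](\delta)\qquad\text{for all }\delta>0 .
\]
Conversely, every spectrum $E\ge C\Lambda^5E_{\rm dim}$ is the spectrum of a stationary isotropic incompressible flow with exactly this FSLE.
\end{theorem}

Part (a) describes all the admissible structure functions up to a constant factor. Indeed, if $S[E]\ge cS[E_\Theta]$, then $E+CE_\Theta$ is realized, and its structure function lies between $S[E]$ and $(1+C/c)S[E]$. In part (b), $\Lambda$ is logarithmic in the ranges of scales and rates covered.

The lower bounds come from explicit inequalities, one of which allows for horizontal divergence. Put $\mathcal D=\int_0^\Theta\langle|\nabla\cdot\bu|\rangle\,dt$.

\begin{theorem}
\label{th:ineq}
In an incompressible flow, for all $t$ and $\delta$,
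\begin{equation}
\big\langle|\Delta\mathbf v(t)|^2\min(1,\delta^2/R(t)^2)\big\rangle\le120\,S(\delta,t).
\label{eq:fsrv}
\end{equation}
In any flow, for all $\delta,\Theta>0$ and $1\le m\le N$,
\begin{equation}
\int_0^\Theta S(\delta,t)\,dt\ \ge\ \frac{\ln\rho}{240}\Big(1-\frac{\Tm_m}{\Theta}-4\mathcal D\Big)_+^2\ \sum_{j<m}\lambda_j\min(\delta_j,\delta)^2 .
\label{eq:fsle}
\end{equation}
For an incompressible flow, 240 may be replaced by 120.
\end{theorem}

The last result shows that the FSLE places no restriction on the shape of the spectrum.

\begin{theorem}
\label{th:shape}
For every FSLE curve and every nonzero spectrum $F$ there is a number $B$ with the following property. Every spectrum $E\ge BF$ is the spectrum of a stationary isotropic incompressible flow with exactly this FSLE. The same $B$ serves for all curves in a neighbourhood of the given one.
\end{theorem}

\section{Analysis of a general flow}
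\label{sec:nec}

The method of this section is that of Crippa and De Lellis (2008). A velocity difference is bounded by a sum of two one-point quantities (Haj\l asz 1996), so that only the statistics of single particles are needed. We adapt it so that the bound involves only $S$ at one prescribed scale.

\subsection{Single particle statistics}

Let $\bX(t;\mathbf a)$ be the trajectory from $\mathbf a$, and let $\Gamma(t;\mathbf a)$ be the Jacobian of the flow map. For a field $f\ge0$ that is jointly homogeneous with $\bu$,
\begin{equation}
\langle f(\bX(t;\mathbf a))\,\Gamma(t;\mathbf a)\rangle=\langle f\rangle
\label{eq:jac}
\end{equation}
(see Zirbel 2001). To check this, take $\phi\ge0$ with unit integral and substitute $\bx=\bX(t;\mathbf a)$ in $\langle f\rangle=\int\phi(\bx)\langle f(\bx)\rangle d\bx$. By homogeneity the result is $\int\langle\phi(\mathbf a+\bX(t;0))f(\bX(t;0))\Gamma(t;0)\rangle d\mathbf a$. Integrating over $\mathbf a$ gives (\ref{eq:jac}).

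Since $\dot\Gamma=\Gamma\,\nabla\cdot\bu$ along the trajectory, (\ref{eq:jac}) gives $\langle\int_0^\Theta|\dot\Gamma|dt\rangle=\mathcal D$. As $\Gamma(0)=1$, Markov's inequality yields
\begin{equation}
\Pr\big(\min_{t\le\Theta}\Gamma<\tfrac12\big)\le2\mathcal D .
\label{eq:div}
\end{equation}

\subsection{Two-particle statistics}

\begin{lemma}
\label{lem:g}
For each $t$ and $\delta$ there is a field $g\ge0$, jointly homogeneous with $\bu$, such that $\langle g^2\rangle\le30\,S(\delta,t)$ and, for all $\bx\ne\by$,
\[
|\bu(\bx)-\bu(\by)|\,\min\big(1,\delta/|\bx-\by|\big)\le g(\bx)+g(\by).
\]
\end{lemma}

\begin{proof}
Write $S=S(\delta,t)$ and $\|f\|=\langle|f|^2\rangle^{1/2}$. Let $\bw(\bx)$ be the mean of $\bu$ over the disc of radius $\delta$ centred at $\bx$.

A vector of length $r\le\delta$ is the sum of two vectors of length $\delta$ that make fixed angles with it. The triangle inequality therefore gives $S(r,t)\le4S$, and hence $\|\bu-\bw\|\le2\sqrt S$. By the divergence theorem,
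\[
\nabla\bw(\bx)=\frac2\delta\,\mathrm{avg}_{\be}\,[\bu(\bx+\delta\be)-\bu(\bx)]\otimes\be .
\]
The functions $\sqrt2e_1$ and $\sqrt2e_2$ are orthonormal on the circle, so Bessel's inequality gives $\|\nabla\bw\|^2\le2S/\delta^2$. Thus $\mathrm{avg}_{\be}\|\partial_{\be}\bw\|^2\le S/\delta^2$.

Define
\[
\mathcal M(\bx)=\mathrm{avg}_{\be}\ \sup_{s>0}\frac1s\int_0^s|\partial_{\be}\bw(\bx+\sigma\be)|\,d\sigma .
\]
The dominated ergodic theorem (Wiener 1939) states that $\|\sup_s s^{-1}\int_0^s|f|\,\|\le2\|f\|$ for a stationary process $f$. It gives $\|\mathcal M\|\le2\sqrt S/\delta$.

In polar coordinates one sees that the mean of $|\bw(\bz)-\bw(\bx)|$ over the disc $|\bz-\bx|\le r$ is at most $\frac23r\mathcal M(\bx)$. Take $r=|\bx-\by|$. The discs of radius $r$ about $\bx$ and $\by$ share a fraction $\frac23-\frac{\sqrt3}{2\pi}>0.39$ of their area. Averaging the triangle inequality over $\bz$ in the shared part gives
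\[
|\bw(\bx)-\bw(\by)|\le1.71\,r\,[\mathcal M(\bx)+\mathcal M(\by)] .
\]
So $g=|\bu-\bw|+1.71\,\delta\mathcal M$ satisfies the pointwise bound, and $\|g\|^2\le5.42^2S\le30S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ineq}]
Let $W(t)$ be the sum of the values of $g$ at the two drifters. If $\Gamma=1$, then (\ref{eq:jac}) gives $\langle W^2\rangle\le120S(\delta,t)$, which proves (\ref{eq:fsrv}).

In general, let $G$ be the event that $T_m\le\Theta$ and that $\Gamma\ge\frac12$ on $[0,\Theta]$ for both drifters. By Markov's inequality and (\ref{eq:div}),
\[
\Pr(G)\ge1-\Tm_m/\Theta-4\mathcal D .
\]
By (\ref{eq:jac}), $\langle W^21_G\rangle\le240S(\delta,t)$ for $t\le\Theta$, with 120 in the incompressible case.

Put $\Psi(R)=\int_0^R\min(1,\delta/r)\,dr$. Lemma \ref{lem:g} gives $|d\Psi(R(t))/dt|\le W$. Between $T_j$ and $T_{j+1}$, $\Psi$ increases by an amount $\Psi_j\ge\ln\rho\cdot\min(\delta_j,\delta)$. The Cauchy--Schwarz inequality on each of these disjoint time intervals gives, on $G$,
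\[
\sum_{j<m}\frac{\Psi_j^2}{T_{j+1}-T_j}\le\int_0^\Theta W^2dt .
\]
Cauchy--Schwarz also gives $\langle1_G/(T_{j+1}-T_j)\rangle\ge\Pr(G)^2/\tau_j$. Taking the mean over $G$ proves (\ref{eq:fsle}).
\end{proof}

We now deduce the lower bounds of Theorem \ref{th:main}. Since $4(1-J_0(x))\le\min(x^2,8)$, we have $S[\delta_j^2U_j](\delta)\le8\min(\delta_j,\delta)^2$. Also $\mu_j\le\sum_i\lambda_i8^{-|i-j|}$ and $\min(\delta_j,\delta)^2\le4^{|i-j|}\min(\delta_i,\delta)^2$. Therefore
\[
\Theta\,S[E_\Theta](\delta)\le24\sum_{i<N}\lambda_i\min(\delta_i,\delta)^2 ,
\]
and (\ref{eq:fsle}) with $m=N$ gives the bound in (a).

For a stationary incompressible flow we may choose $\Theta=2\Tm_m$ for each $m$, so that
\begin{equation}
S(\delta)\ge\frac{\ln\rho}{960\,\Tm_m}\sum_{j<m}\lambda_j\min(\delta_j,\delta)^2 .
\label{eq:stat}
\end{equation}
If the curve is non-increasing, then $\Tm_{j+1}\le N\tau_j$. Taking $m=j+1$ gives $S(\delta)\ge\lambda_j^2\min(\delta_j,\delta)^2/(960N)$. Averaging over $j$ gives the bound in (b).

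\section{Synthetic flows}
\label{sec:syn}

We build the flows from random sinusoidal shears (Pierrehumbert 1994) and control them through a negative moment of the separation, in the spirit of Baxendale and Stroock (1988). Activating shears one scale after another is also a known device (e.g., Drivas et al. 2022).

\subsection{Random shears}

A \emph{kick} of amplitude $a$ and wavenumber $k$ is the map
\[
\bx\mapsto\bx+a\,\be^\perp\cos(k\be\cdot\bx+\theta),
\]
where the direction $\be$ and the phase $\theta$ are independent and uniform. Its inverse is the kick of amplitude $-a$. It is produced in a time $d$ by a steady shear, which is incompressible, homogeneous and isotropic in law. This shear adds $a^2/(4d)$ at wavenumber $k$ to the time-integrated spectrum.

\begin{lemma}
\label{lem:kick}
Let an independent kick change a separation from $R$ to $R'$. There is an absolute constant $K\ge1$ such that
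\[
\langle R'^{-1/4}\rangle\le KR^{-1/4},\qquad
\langle R'^{-1/4}\rangle\le K\,[\,|a|\min(1,kR)\,]^{-1/4}.
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}
\be\cdot\bR'=\be\cdot\bR,\qquad
\be^\perp\!\cdot\bR'=\be^\perp\!\cdot\bR-2a\sin(\tfrac12k\,\be\cdot\bR)\sin\theta',
\label{eq:kick}
\end{equation}
where $\theta'$ is $\theta$ plus the phase $k\be\cdot\bx$ at the midpoint of the pair. Thus $\theta'$ is uniform and independent of $\be$.

The sine or cosine $y$ of a uniform angle has a density in $L^{3/2}$. By H\"older's inequality, $\langle f(y)\rangle\le C(\int_{-1}^1f^3dy)^{1/3}$ for $f\ge0$. Hence
\[
\langle|c_1+c_2y|^{-1/4}\rangle\le C|c_2|^{-1/4},\qquad
\langle|\sin zy|^{-1/4}\rangle\le C\min(1,z)^{-1/4},
\]
uniformly in $c_1$ and $z>0$. The first claim follows from $R'\ge|\be\cdot\bR|$. For the second, use $R'\ge|\be^\perp\!\cdot\bR'|$ and average over $\theta'$ and then over $\be$.
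\end{proof}

Set $A=(16K)^4$. Call a kick \emph{strong at scale $\ell$} if $|a|\ge A\max(\ell,1/k)$. It is then strong at every smaller scale. Put $Z=(\ell/R)^{1/4}$. If $R\le\ell$, the second bound of Lemma \ref{lem:kick} gives $\langle Z'\rangle\le Z/16$. If $R>\ell$, the first gives $\langle Z'\rangle\le K$. So a strong kick satisfies
\begin{equation}
\langle Z'\rangle\le\tfrac1{16}\langle Z\rangle+K .
\label{eq:drift}
\end{equation}
Iterating the contraction, and using $Z>1$ when $R<\ell$, we also get
\begin{equation}
\Pr(R<\ell\text{ before and after each of $m$ independent strong kicks})\le16^{-m}\langle Z\rangle ,
\label{eq:tail}
\end{equation}
where $Z$ is the initial value.

We also use two operations on flows. The first is to choose one of several flows at random, which averages their spectra and their exit times $\tau_j$. The second is to replace $\bu(\bx,t)$ by $p\,\bu(\bx,pt)$. This divides the exit times by $p$ and multiplies a stationary spectrum by $p^2$.

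\subsection{Spectra of arbitrary shape}

\begin{proof}[Proof of Theorem \ref{th:shape}]
By (\ref{eq:kick}), the largest separation that a shear of amplitude at most $a$ can give to a pair at distance $\delta_0$ is
\[
f(a,k)=\max_\varphi\Big[\delta_0^2\cos^2\varphi+\big(\delta_0|\sin\varphi|+2a|\sin(\tfrac12k\delta_0\cos\varphi)|\big)^2\Big]^{1/2}.
\]
This function is continuous, and it grows from $\delta_0$ to infinity with $a$. Fix $k_0$ in the support of $F$. Choose $a_1,\dots,a_N$ and a small closed interval $I$ around $k_0$ such that $\delta_j<f(a_j,k)<\delta_{j+1}$ for all $k\in I$.

A \emph{$j$-test} draws $k$ from the normalized restriction of $F$ to $I$. For each direction and each phase in two fine finite grids, it applies the shear of amplitude $a_j$ and then undoes it. The grid of directions is rotated at random. For each direction, the grid of phases receives an independent uniform shift. The test is then homogeneous and isotropic, and it returns every particle to its starting point. If the grids are fine enough, uniform continuity shows that it takes \emph{every} pair at distance $\delta_0$ beyond $\delta_j$, and none to $\delta_{j+1}$.

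A \emph{vibration} of duration $h$ is a random shear with displacement amplitude $\alpha\sin(2\pi nt/h)$, where $n$ is an integer and $4\alpha<\delta_1-\delta_0$. It also returns every particle to its starting point. By choosing $n$, $\alpha$ and the law of the wavenumber, we can give it any spectrum.

Divide time into slots of small length $h$, with a uniformly random origin, and fill the slots independently as follows.
\begin{itemize}
\item A slot contains a test of index at least $j$ with probability $h/\Tm_j$, for $1\le j\le N$. Here the $\Tm_j$ are those of the prescribed curve.
\item Within its slot, each $N$-test is followed by one kick that is strong at scale $\delta_N$ and is not undone. This kick has a fixed amplitude, and its wavenumber is drawn as in the tests.
\item A slot contains a vibration with probability $h/\Tm_1$.
\item In all other slots the fluid is at rest.
\end{itemize}
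The flow is stationary. The tests and kicks contribute at most $B_hF$ to its spectrum, for some number $B_h$. The vibrations can therefore be adjusted so that the total is any given $E\ge B_hF$.

With probability $1-O(h)$ the pair is released in a slot at rest. It then reaches $\delta_j$ during the first test of index at least $j$, after a mean time $\Tm_j+O(h)$. Otherwise, its separation at the end of the release slot is bounded below, independently of $h$ and of the vibrations. From then on only the strong kicks change the separation from one slot boundary to the next. By (\ref{eq:tail}), the mean time to reach $\delta_N$ is bounded independently of $h$. Hence the flow has exit times $\tau_j+O(h)$, uniformly in $E$.

Now take a simplex of positive vectors that has $(\tau_j)$ in its interior, and apply the construction to its $N+1$ vertices. For small $h$, the exit times obtained span a simplex that still contains a neighbourhood of $(\tau_j)$. Let $B$ be the largest of the $N+1$ numbers $B_h$. For $E\ge BF$, all $N+1$ flows can be given the spectrum $E$. A random choice among them, with suitable weights, gives any point of that neighbourhood exactly.
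\end{proof}

This result reduces the converse statements of Theorem \ref{th:main} to inequalities.

\begin{lemma}
\label{lem:complete}
Suppose an isotropic incompressible flow has exit times $\tau_j^0<\tau_j$ and time-averaged spectrum $E^0$. For every nonzero spectrum $F$, some isotropic incompressible flow has exit times exactly $\tau_j$ and time-averaged spectrum exactly $E^0+F$. It is stationary if the first flow is.
\end{lemma}

\begin{proof}
For small $p>0$, Theorem \ref{th:shape} gives a stationary flow with exit times $\tau_j-(1-p)\tau_j^0$ and spectrum $p^{-3}(F+pE^0)$. Here we use the local uniformity of $B$. Replace this flow by $p\,\bu(\bx,pt)$. Choose the result with probability $p$, and the original flow with probability $1-p$.
\end{proof}

\subsection{Non-stationary flows}

We prove the converse in Theorem \ref{th:main}(a). The formula for $\mu_j$ in (\ref{eq:spectra}) makes sense for all $j\ge0$, and consecutive values differ by at most a factor 8. Put $j^*=\min(j,N-1)$ and $\ell_j=\delta_{j^*+1}$.

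Starting at $t=0$, apply independent kicks numbered $j=0,1,2,\dots$, one after another. Kick $j$ has amplitude $A\ell_j$, a wavenumber drawn from $U_{j^*}$, and duration $d_j=\varepsilon/\mu_j$. It is strong at scale $\ell_j$. Let $t_j$ be its starting time, with $t_j=0$ for $j<0$. The spectrum integrated over all $t>0$ is
\begin{equation}
\sum_{j\ge0}\frac{A^2\ell_j^2\mu_j}{4\varepsilon}\,U_{j^*}\le\frac C\varepsilon\,\Theta E_\Theta ,
\label{eq:cost}
\end{equation}
because the terms with $j\ge N-1$ form a geometric series.

\emph{A pair is rarely late.} Let $Z_j=(\ell_j/R(t_j))^{1/4}$. By (\ref{eq:drift}), $\langle Z_{j+1}\rangle\le\rho^{1/4}(\langle Z_j\rangle/16+K)$. Since $Z_0=\rho^{1/4}$, induction gives $\langle Z_j\rangle\le2K$. For $j<N$, kick $j$ and all later kicks are strong at scale $\delta_{j+1}$. So (\ref{eq:tail}) gives
\[
\langle(T_{j+1}-t_j)_+\rangle\le\sum_{m\ge0}d_{j+m}\Pr(T_{j+1}>t_{j+m})\le\sum_{m\ge0}8^md_j\cdot2K\,16^{-m}=4Kd_j .
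\]

\emph{A pair cannot be very early.} Kick $i$ changes $R$ by at most $2A\ell_i$. Hence $R\le C\delta_i$ up to time $t_i$. It follows that $T_j\ge t_{j-m_0}$ for an integer $m_0$ that depends only on $\rho$.

The two estimates together give
\[
\langle T_{j+1}-T_j\rangle\le(m_08^{m_0}+4K)\,\varepsilon/\mu_j .
\]
Since $\mu_j\ge\lambda_j$, this is less than $\tau_j$ for a small $\varepsilon$ that depends only on $\rho$. By (\ref{eq:cost}), the time-averaged spectrum $E^0$ is at most $CE_\Theta$. For any $E\ge2CE_\Theta$, Lemma \ref{lem:complete} with $F=E-E^0$ completes the proof. \qed

\subsection{Stationary flows}

We prove the converse in Theorem \ref{th:main}(b). Pairs may now be released at any time, so all scales must be served repeatedly. We use one sequence of kicks for each time scale and undo it afterwards. Fast sequences can then interrupt slow ones without disturbing them.

\emph{Schedule.} Let $b=\lceil\Lambda\rceil\ge3$ and $P_l=b^l\tau_0/4$. Assign the index $j$ to \emph{level} $l$ if $4P_l\le\tau_j<4P_{l+1}$. Let $L$ be the level of $N-1$. Then $b^L\le\lambda_0/\lambda_{N-1}\le\exp(b)$ and $L<b$. Let $j(l)$ be the largest index assigned to level $l$. A level with no index stays idle.

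Divide time into slots of length $P_0/b$, with the origin uniform in $[0,P_L]$. Write the slot number, modulo $b^{L+1}$, in base $b$, with digits $n_0,\dots,n_L$. A \emph{run} of level $l$ is a block of $b^l$ consecutive slots with $n_l=0$. Such runs recur with period $P_l$. A slot is \emph{owned} by level $l$ if its lowest zero digit is $n_l$. Thus no slot owned by level $l$ lies in a run of a lower level. In each of its runs, level $l$ owns $(b-1)^l$ slots, whose total length is
\[
P_l\,b^{-1}(1-1/b)^l\ge P_l/(3b).
\]

In the first half of the time that it owns in a run, level $l$ performs $M$ fresh independent kicks at a uniform pace. They have amplitude $A\delta_{j(l)+1}$ and wavenumbers drawn from $U_{j(l)}$. In the second half it undoes them in reverse order, except that level $L$ rests instead. The fluid is at rest in slots that nobody owns. This flow is stationary, isotropic and incompressible.

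\emph{Spectrum.} Each kick acts for a total time of at least $P_l/(6bM)$. So level $l$ contributes at most $3bM^2A^2\delta_{j(l)+1}^2P_l^{-2}\,U_{j(l)}$ to the spectrum. Since $1/P_l<4b/\tau_{j(l)}$, the total is
\begin{equation}
E^0\le Cb^3M^2E_{\rm dim}.
\label{eq:cost2}
\end{equation}

\emph{State of the pair.} Condition on the origin of the slots. Let $Q^l_t$ be the composition of the kicks that level $l$ has performed and not undone at time $t$, including a possible partial kick. For level $L$ we count from a fixed time before the release. When a level acts, the maps $Q^i$ of all lower levels are the identity. The flow map from the release to time $t$ is therefore
\[
Q^0_t\cdots Q^L_t\,(Q^L_0)^{-1}\cdots(Q^0_0)^{-1}.
\]
Let $i$ be the highest level that acts during $(0,t)$. The factors above level $i$ cancel. After cancellation, $Q^i_t(Q^i_0)^{-1}$ contains each kick at most once. At every lower level, $Q_t$ and $Q_0$ are trivial or come from different runs, because level $i$ acted in between.

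The flow map is thus a composition of independent kicks. At most $2(L+1)$ of them are partial, and the others are strong at scale $\delta_0$. Take $Z=(\delta_0/R)^{1/4}$, which starts at 1. By (\ref{eq:drift}), a strong kick preserves any upper bound on $\langle Z\rangle$ that is at least $2K$. By Lemma \ref{lem:kick}, a partial kick multiplies the bound by at most $K$. Hence, at all times,
\[
\langle(\delta_N/R)^{1/4}\rangle\le2^{N/4}\cdot2K^{2L+3}\le C_0^{\,b},
\]
where $C_0\ge1$ is an absolute constant.

\emph{Exit times.} Put $q=C_0^{\,b}16^{-M}$. Since $P_L/P_0\le\exp(b)$, we can choose $M\le Cb$ so that $q\le P_0/(4P_L)$.

The first run of level $l$ that starts after the release ends before time $2P_l$. Its kicks are independent of the state of the pair at its start. During the run, the higher levels do not act and the interruptions by lower levels cancel exactly. So (\ref{eq:tail}) gives $\Pr(T_{j+1}>2P_l)\le q$ for each $j$ assigned to level $l$. The kicks of level $L$ are never undone, so the same argument over $m$ runs gives $\Pr(T_N>(m+1)P_L)\le q^m$. As $T_{j+1}\le T_N$,
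\[
\langle T_{j+1}-T_j\rangle\le\langle T_{j+1}\rangle\le2P_l+2qP_L+P_L\sum_{m\ge1}q^m\le3P_l<\tau_j .
\]
By (\ref{eq:cost2}), $E^0\le C\Lambda^5E_{\rm dim}$. Lemma \ref{lem:complete} now completes the proof. \qed

\section{Discussion and conclusions}
\label{sec:disc}

Among homogeneous incompressible flows, the FSLE provides a lower bound on the structure function and, up to the factors in Theorem \ref{th:main}, nothing more. For $\lambda\propto\delta^{-\beta}$ with $0\le\beta\le2$, the limiting spectra for the regimes considered by Berti et al. (2011) are as follows.

\begin{center}
\begin{tabular}{lcc}
\hline
FSLE & stationary flow (up to logarithms) & general flow\\
\hline
$\delta^{-\beta}$ & $k^{-3+2\beta}$ & $k^{-3+\beta}$\\
plateau & $k^{-3}$ & $k^{-3}$\\
$\delta^{-1/2}$ & $k^{-2}$ & $k^{-5/2}$\\
$\delta^{-2/3}$ & $k^{-5/3}$ & $k^{-7/3}$\\
\hline
\end{tabular}
\end{center}

For a power law with $\beta>0$, the stationary lower bound needs no logarithm. In that case $\Tm_{j+1}\le\tau_j/(1-\rho^{-\beta})$, and (\ref{eq:stat}) gives
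\[
S(\delta_j)\ge(1-\rho^{-\beta})\,\lambda_j^2\delta_j^2/960 .
\]
A Richardson FSLE in a stationary flow thus forces a structure function at least of order $\delta^{2/3}$, however intermittent the flow may be.

The table also measures the largest possible effect of non-stationarity, one of the causes of discrepancy suggested for the MONDO data. The general limit lies lower because small eddies are needed only while the pairs are close together. As for ageostrophic effects, (\ref{eq:fsle}) survives as long as the accumulated divergence $\mathcal D$ is small. It gives no information when $\mathcal D\ge1/4$.

Theorem \ref{th:shape} bears on the two plateaus, whose origin Berti et al. (2011) described as unclear. Take $F$ concentrated on wavelengths above 100 km. The MONDO curve, with both plateaus and the Richardson range, is then exactly the FSLE of a stationary isotropic incompressible flow with no energy at any shorter wavelength. The step in the FSLE is therefore not, on its own, evidence of submesoscale motions. This does not show that such motions were absent. The amplitude required by the theorem may be unrealistic, and Berti et al. also used the FSRV.

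The FSRV needs care as well. Run a stationary flow for only a fraction $\chi$ of the time, at $1/\chi$ times its speed, with periodic switching of random phase. The FSRV is multiplied by $\chi^{-2}$, while $S$ is multiplied by $\chi^{-1}$. The FSRV can thus exceed the structure function by any factor. A valid replacement follows from (\ref{eq:fsrv}): the mean square relative velocity of the pairs closer than $\delta$, multiplied by the fraction of such pairs, is at most $120S(\delta,t)$.

These results have limits. The constants are far from optimal, so over the three decades sampled by MONDO the bounds constrain scaling and give no useful energy levels. We do not know the optimal power of the logarithm in the stationary case. The lower bounds concern ensemble means with a statistically uniform release, and they do not account for finite samples or drifter lifetimes. The synthetic flows are kinematic, and the exact matching of exit times and spectra uses a random choice among flows, some of them rare. Any sharper inference from the FSLE must therefore rest on further information, such as the equations of motion or the time correlations of the velocity.

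\section*{References}
\small
\setlength{\parindent}{0pt}

Artale, V., G. Boffetta, A. Celani, M. Cencini, and A. Vulpiani, 1997: \emph{Phys. Fluids}, \textbf{9}, 3162.

Aurell, E., G. Boffetta, A. Crisanti, G. Paladin, and A. Vulpiani, 1996: \emph{Phys. Rev. Lett.}, \textbf{77}, 1262.

Baxendale, P. H., and D. W. Stroock, 1988: \emph{Probab. Theory Related Fields}, \textbf{80}, 169.

Beron-Vera, F. J., and J. H. LaCasce, 2016: \emph{J. Phys. Oceanogr.}, \textbf{46}, 2183.

Berti, S., F. A. Dos Santos, G. Lacorata, and A. Vulpiani, 2011: \emph{J. Phys. Oceanogr.}, \textbf{41}, 1659.

Crippa, G., and C. De Lellis, 2008: \emph{J. Reine Angew. Math.}, \textbf{616}, 15.

Drivas, T. D., T. M. Elgindi, G. Iyer, and I.-J. Jeong, 2022: \emph{Arch. Ration. Mech. Anal.}, \textbf{243}, 1151.

Fefferman, C., and S. Mayboroda, 2026: arXiv:2611.07694.

Foussard, A., S. Berti, X. Perrot, and G. Lapeyre, 2017: \emph{J. Fluid Mech.}, \textbf{821}, 358.

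Haj\l asz, P., 1996: \emph{Potential Anal.}, \textbf{5}, 403.

Hess-Childs, E., and K. Rowan, 2025: Turbulent and intermittent phenomena in a universal total anomalous dissipator. Preprint.

Jimenez, R., S. Mayboroda, C. De Lellis, D. N. Spergel, and M. Engelstein, 2026: arXiv:2611.07121.

Maalouly, M., A. Dekens, G. Lapeyre, A. L. S. Ponte, and S. Berti, 2025: arXiv:2506.01002.

Meunier, T., and J. H. LaCasce, 2021: \emph{Fluids}, \textbf{6}, 348.

Pierrehumbert, R. T., 1994: \emph{Chaos Solitons Fractals}, \textbf{4}, 1091.

Wiener, N., 1939: \emph{Duke Math. J.}, \textbf{5}, 1.

Zirbel, C. L., 2001: \emph{Adv. Appl. Probab.}, \textbf{33}, 810.

\end{document}
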